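# Symmetrizations of convex bodies in all dimensions: the range of α and the threshold n − 2 + φ

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Minkowski centered convex body $K$, let $\alpha(K)$ be the least factor by which $\operatorname{conv}(K\cup -K)$ must be scaled to cover $K\cap -K$. Brandenberg, von Dichter and González Merino determined the range of $\alpha$, in terms of the Minkowski asymmetry, in the plane. We determine it completely in every odd dimension. In every even dimension $n$ we determine the whole upper boundary, and the lower boundary except on the asymmetry interval $(n-1,n)$, where we locate it to within $1/(n(n+1))$. In particular, the asymmetry threshold of means in even dimension is $n-2+\varphi$, where $\varphi$ is the golden ratio. We also find the exact range of the diameter–width ratio of complete and of pseudo-complete sets in every dimension.

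## 1. Introduction

The *Minkowski asymmetry* $s(K)\in[1,n]$ of a convex body $K\subset\mathbb R^n$ is the least $s$ such that $-(K-c)\subset s(K-c)$ for some $c$. If $c=0$ works, $K$ is *Minkowski centered*. Let $\mathcal M_n(s)$ be the class of Minkowski centered bodies with asymmetry $s$. For such a body, let $\alpha(K)\le\tau(K)\le1$ be the least numbers with
$$K\cap(-K)\subset\alpha(K)\operatorname{conv}(K\cup(-K)),\qquad K\cap(-K)\subset\tau(K)\,\frac{K-K}2 .$$
Put $\mathcal A_n(s)=\{\alpha(K):K\in\mathcal M_n(s)\}$. The *asymmetry threshold of means* is $\gamma(n)=\sup\{s:1\in\mathcal A_n(s)\}$. Write $\varphi=(1+\sqrt5)/2$.

In a normed space with unit ball $C$, let $D,w,r,R$ be the diameter, minimal width, inradius and circumradius of $K$. The body is *complete* if every proper superset has larger diameter. It is *pseudo-complete* if $r+R=D$. Complete bodies are pseudo-complete [4, 8].

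### Previous results

The main theorem of Brandenberg, von Dichter and González Merino [3] is
$$\mathcal A_2(s)=\Big[\frac2{s+1},\ \min\Big\{1,\frac s{s^2-1}\Big\}\Big].$$
The same authors had shown that $\gamma(2)=\varphi$ and that $\gamma(n)=n$ for odd $n$ [1, 2]. In [2] they proved $\alpha\ge2/(s+1)$ in all dimensions, with sharpness for $s\le2$. For even $n$ they proved
$$\tfrac12\big(n-1+\sqrt{n^2-2n+5}\big)\le\gamma(n)\le\gamma_2(n),$$
with an explicit $\gamma_2(n)\in(n-\frac1n,n)$. The gap between these bounds tends to $1$. The upper bound comes from a stability estimate near the simplex. That estimate has recently been improved [5], but we do not use stability estimates.

Richter [9] proved $D/w\le(n+1)/2$ for complete bodies, which is sharp for odd $n$. In [3] this was refined to $(s+1)/2$ for pseudo-complete bodies, and to $(\gamma_2(n)+1)/2$ for even $n$. The bound $(s+1)/2$ was shown there to be sharp when $n$ is odd or $s\le n-1$. Von Dichter and Runge [7] determined, in the plane, the range of $\tau$ and the range of $D/w$ for pseudo-complete bodies.

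### New results

Throughout, $t=s-n+1$. Thus $s>n-1$ means $0<t\le1$.

**Theorem 1.** *Let $n\ge3$ and $1\le s\le n$.*

*(a) If $s\le n-1$, then $\mathcal A_n(s)=\big[\frac2{s+1},1\big]$.*

*(b) If $s>n-1$ and $n$ is odd, then $\mathcal A_n(s)=\big[\frac{s+t^2}{s+1},1\big]$.*

*(c) If $s>n-1$ and $n$ is even, then $\mathcal A_n(s)$ is an interval with*
$$\max\mathcal A_n(s)=\min\Big\{1,\frac{n-1+1/t}{s+1}\Big\},\qquad \frac s{s+1}\le\inf\mathcal A_n(s)\le\frac n{n+1}.$$

*In particular, $\gamma(n)=n-2+\varphi$ for even $n$, and the least value of $\alpha$ in dimension $n\ge3$ is $2/n$.*

Our proof of the formula for the maximum also covers $n=2$, where it gives the bound $s/(s^2-1)$ of [3]. For $n\ge4$ the lower boundary jumps at $s=n-1$, from $2/n$ to at least $(n-1)/n$. We do not determine the exact infimum in (c) for $s<n$. The two bounds on it differ by $\frac{n-s}{(n+1)(s+1)}<\frac1{n(n+1)}$.

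For $1/\varphi\le t\le1$ define
$$\psi(t)=\begin{cases}\big(\sqrt{1+2/t}-\sqrt{1+t}\big)^2,&t\le t_0,\\[1mm] 2t(1-t)/(2-t),&t\ge t_0,\end{cases}$$
where $t_0\approx0.854$ is the root of $t^3-4t^2-2t+4$ in $(0,1)$.

**Theorem 2.** *For $n\ge2$, the maximum $T_n(s)$ of $\tau$ on $\mathcal M_n(s)$ equals $1$ if $n$ is odd or $s\le n-2+\varphi$. Otherwise $T_n(s)=\frac{n+\psi(t)}{s+1}$.*

**Theorem 3.** *Let $n\ge2$ and $1\le s\le n$. Over all norms on $\mathbb R^n$ and all bodies of asymmetry $s$, the set of values of $D/w$ is*

*(a) $\big[1,\frac{s+1}2T_n(s)\big]$ for pseudo-complete bodies;*

*(b) $\big[1,\min\{\frac{s+1}2,\lceil\frac n2\rceil\}\big]$ for complete bodies.*

*For even $n$, the sharp bounds independent of $s$ are therefore $(n-1+\varphi)/2$ and $n/2$, respectively.*

For $n=2$, Theorems 2 and 3(a) agree with [7].

## 2. Frames and coordinates

Let $h$ be the support function of $K$. Call an affine function $f$ *admissible* if $0\le f\le1$ on $K$. Comparing support functions gives
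$$\begin{aligned}\tau(K)&=\max\{f(p)-f(-p):\ \pm p\in K,\ f\text{ admissible}\},\\ \alpha(K)&=\max\{f(p)-f(-p):\ \pm p\in K,\ f\text{ admissible},\ f(0)=\tfrac12\}.\end{aligned}\tag{1}$$

We use the optimal containment criterion [6, Theorem 2.3]. For convex bodies $A\subset B$, no translate of $A$ fits in $\rho B$ with $\rho<1$ if and only if $0$ lies in the convex hull of the unit vectors $u$ with $h_A(u)=h_B(u)$.

Apply this to $-K\subset sK$, take a minimal such set of vectors, and rescale. It follows that a body with $-K\subset sK$ belongs to $\mathcal M_n(s)$ if and only if it has a *frame*: affinely independent vectors $v_1,\dots,v_N$ and weights $\omega_i>0$ with
$$h(v_i)=1,\qquad h(-v_i)=s,\qquad \sum\omega_iv_i=0,\qquad\sum\omega_i=s+1 .$$

**Lemma 4.** *If $K_0,K_1\in\mathcal M_n(s)$ have frames of the same size, then $\mathcal A_n(s)$ contains every number between $\alpha(K_0)$ and $\alpha(K_1)$.*

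*Proof.* Any $N-1$ vectors of a frame are linearly independent. After an invertible linear transformation of $K_1$, we may therefore assume that the two frames span the same rays. The conditions $-K\subset sK$ and $h(-v_i)=s\,h(v_i)$ pass to $(1-\lambda)K_0+\lambda K_1$. These bodies thus lie in $\mathcal M_n(s)$, and $\alpha$ is continuous in $\lambda\in[0,1]$. ∎

Given a frame, set
$$g_i(x)=\frac{1-\langle v_i,x\rangle}{s+1}.$$
Then $g_i(K)=[0,1]$ and $\sum\omega_ig_i\equiv1$. Fix $x_i\in K$ with $g_i(x_i)=1$. Evaluating at $x_i$ gives $\omega_i\le1$, so $N\ge s+1$. Hence **if $s>n-1$, every frame has $n+1$ elements**. This kind of structure goes back to Klee, and the resulting circumscribed simplex was recently used by Bakaev and Yehudayoff; see [5, Section 2].

When $N=n+1$, the map $x\mapsto(\omega_ig_i(x))_i$ identifies $\mathbb R^n$ with the hyperplane $E=\{y\in\mathbb R^{n+1}:\sum y_i=1\}$, with origin $o=\omega/(s+1)$. In these coordinates
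$$K\subset Q_\omega:=\{y\in E:0\le y_i\le\omega_i\text{ for all }i\},$$
the $i$-th coordinate of $x_i$ is $\omega_i$, and the map $x\mapsto-x/s$ becomes $y\mapsto(\omega-y)/s$.

Conversely, let $\omega\in(0,1]^{n+1}$ have sum $s+1\ge2$. Suppose a body in $Q_\omega$ is mapped into itself by $y\mapsto(\omega-y)/s$, and that each coordinate $y_i$ attains $\omega_i$ on it. Then it has a frame of size $n+1$, so it lies in $\mathcal M_n(s)$. This applies to $Q_\omega$ itself.

Opposite points $\pm p$ have coordinates $(\omega\pm\pi)/(s+1)$ with $\sum\pi_i=0$. Both lie in $Q_\omega$ if and only if $|\pi_i|\le\omega_i$ for all $i$. An affine function on $E$ extends to a linear form $f(y)=\sum f_iy_i$, and
$$f(p)-f(-p)=\frac{2f(\pi)}{s+1},\qquad f(o)=\frac{f(\omega)}{s+1}.\tag{2}$$

## 3. Sharp upper bounds in even dimensions

For $1/\varphi\le t\le1$ and $0\le d\le1-t$, put
$$\Phi_t(d)=\frac{(1-t+d)(1-(1+t)d)}{t(1+d)}.$$
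With $v=1+d$ we have $t\Phi_t(d)=t^2+2t+2-(1+t)v-t(2+t)/v$. This is concave in $v>0$, with maximum at $v_*=\sqrt{t(2+t)/(1+t)}\ge1$. Also $v_*\le2-t$ exactly when $t\le t_0$. Consequently
$$\psi(t)=\max_{0\le d\le1-t}\Phi_t(d),\qquad 0\le\psi(t)\le\big(\sqrt{1+2/t}-\sqrt{1+t}\big)^2\le\frac1\varphi\le t.\tag{3}$$
Here we used that the displayed square decreases on $[1/\varphi,1]$ and equals $1/\varphi$ at $t=1/\varphi$.

**Proposition 5.** *Let $n=2k$ and $s>n-1$. The maximum of $\alpha$ on $\mathcal M_n(s)$ is $\min\{1,\frac{n-1+1/t}{s+1}\}$. If $t\ge1/\varphi$, the maximum of $\tau$ is $\frac{n+\psi(t)}{s+1}$.*

*Proof.* Let $K\in\mathcal M_n(s)$, let $\pm p\in K$, and let $f$ be admissible. Order the coordinates so that $f_1\ge\dots\ge f_{n+1}$. Put $H=\{1,\dots,k\}$, $L=\{k+2,\dots,n+1\}$, and
$$a=\sum_{H}(1-\omega_i),\quad b=\sum_L(1-\omega_i),\quad d=a-b,\quad c=f_{k+1},\quad\sigma=\omega_{k+1}.$$
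Replacing $(f,p)$ by $(1-f,-p)$ and reversing the order if necessary, assume $d\ge0$. Since $a+b=\sigma-t$, we have $d<\sigma\le1$ and $a+b\le1-t$.

From $0\le f(x_i)\le1$ we obtain
$$\omega_if_i+(1-\omega_i)f_{n+1}\le1,\qquad\omega_if_i+(1-\omega_i)f_1\ge0.\tag{4}$$
Let $\delta=f_1-f_{n+1}$. The cases $i=1$ and $i=n+1$ give $f_1\le1+a\delta$ and $f_{n+1}\ge-b\delta$. Hence $\delta\le1/(1-a-b)$. Summing the first inequality of (4) over $H$ and the second over $L$ now gives
$$A:=\sum_H\omega_if_i-k\le G,\qquad B:=\sum_L\omega_i(1-f_i)-k\le G,\qquad\text{where } G=\frac{ab}{1-a-b}.$$
Since $f(\pi)=\sum\pi_i(f_i-c)\le\sum\omega_i|f_i-c|$, we have
$$f(\pi)\le k+A+B+a-d(1-c).\tag{5}$$
Expanding $\sum\omega_i(1-f_i)$ gives
$$s+1-f(\omega)=k-A+B-a+\sigma(1-c).\tag{6}$$

*The bound for $\alpha$.* Suppose $f(o)=\frac12$. Then the left side of (6) is $k+(\sigma-a-b)/2$, so $1-c=\frac12+(A-B+d/2)/\sigma$. Substituting in (5),
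$$f(\pi)\le k+\Big(1-\frac d\sigma\Big)A+\Big(1+\frac d\sigma\Big)B+\frac{a+b}2-\frac{d^2}{2\sigma}\le k+2G+\frac{a+b}2 .$$
As $4ab\le(a+b)^2$, this yields
$$2f(\pi)\le n-1+\frac1{1-a-b}\le n-1+\frac1t .$$
The bound follows from (1) and (2).

*The bound for $\tau$.* Put $X=f(\pi)-k$. Since $f(p)\le1$, we have $f(\pi)\le s+1-f(\omega)$. By (6),
$$X\le B-A-a+\sigma(1-c).$$
Add $d$ times this inequality to $\sigma$ times (5). This eliminates $c$:
$$(\sigma+d)X\le(\sigma-d)A+(\sigma+d)B+(\sigma-d)a\le2\sigma G+(\sigma-d)a.$$
Both $\frac\sigma{\sigma+d}$ and $\frac{\sigma-d}{\sigma+d}$ are nondecreasing in $\sigma$, so
$$X\le\frac{2G+(1-d)a}{1+d}.\tag{7}$$
Increase $a$ and $b$ by the same amount until $a+b=1-t$. The right side of (7) does not decrease, and it becomes $\Phi_t(d)/2$. By (3), $2f(\pi)\le n+\psi(t)$.

*Sharpness.* Take $a\ge b\ge0$ with $a+b=1-t$, and $c\in[0,1]$. Set $d=a-b$ and
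$$\omega=(1-a,1,\dots,1,1-b),\qquad (f_i)=\Big(1+\frac at,\underbrace{1,\dots,1}_{k-1},c,\underbrace{0,\dots,0}_{k-1},-\frac bt\Big).$$
Let $K=Q_\omega\cap\{0\le f\le1\}$. It contains $e_2,\dots,e_n$. It also contains $(1-a)e_1+ae_{n+1}$ and $be_1+(1-b)e_{n+1}$, at which $f$ equals $1$ and $0$. So each $y_i$ attains $\omega_i$ on $K$. If $1\le f(\omega)\le s$, then $o$ is interior to $K$ and $y\mapsto(\omega-y)/s$ maps $K$ into itself. In that case $K\in\mathcal M_n(s)$.

Let $\pi_i=\omega_i$ on $H$, $\pi_i=-\omega_i$ on $L$, and $\pi_{k+1}=d$. Here $\sigma=1$, $A=B=G=ab/t$, and (5) is an equality.

For $\alpha$, take $a=b$ and $c=\frac12$. Then $f(\omega)=(s+1)/2$ and $2f(\pi)=n-1+1/t$. If this is at most $s+1$, then $\pm p\in K$. Otherwise shrink $p$ until $f(p)=1$ and $f(-p)=0$. In both cases (1) shows that the bound is attained.

For $\tau$, choose $d$ maximizing $\Phi_t$, and put $1-c=a+\psi(t)/2$. By (3), $c\in[0,1]$. Equations (5) and (6), together with $\psi(t)\le t$, give
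$$1\le f(\pi)=k+\tfrac12\psi(t)=s+1-f(\omega)\le f(\omega).$$
Thus $K\in\mathcal M_n(s)$ and $\pm p\in K$, and the bound is attained. ∎

## 4. The lower bound for $s>n-1$

**Proposition 6.** *Let $n\ge2$, $s>n-1$ and $K\in\mathcal M_n(s)$. Then $\alpha(K)\ge\frac s{s+1}$ if $n$ is even, and $\alpha(K)\ge\frac{s+t^2}{s+1}$ if $n$ is odd.*

We show that a smaller value of $\alpha$ would allow the boundary of the frame simplex to be contracted in $\mathbb R^n\setminus\{0\}$. The deformation is a pseudo-gradient flow of the kind used in critical point theory.

*Proof.* We work in $\mathbb R^n$. Put $q=\lfloor n/2\rfloor$ and $\mu=(s+1)/2$. Then $\mu-q$ equals $t/2$ for even $n$ and $(1+t)/2$ for odd $n$. In particular $\mu>q\ge1$, and both assertions say
$$\alpha(K)\ge1-\frac4{s+1}\max_{\mu-q\le\theta\le1}\theta(1-\theta).$$
Suppose this fails. Choose $\nu$ with $1<\nu<\min\{\mu,1+t\}$ so close to $1$ that
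$$\alpha(K)<1-\frac{4\nu\,\theta(1-\theta)}{s+1}\qquad\text{whenever }\frac{\mu-q}\nu\le\theta\le1.\tag{8}$$

For $u\ne0$ define
$$W(u)=h(u)+h(-u),\qquad f_u(x)=\frac{h(u)-\langle u,x\rangle}{W(u)},\qquad m(u)=(s+1)f_u(0).$$
Then $f_u(K)=[0,1]$. The function $m$ is positive, continuous and constant on rays, and
$$m(u)+m(-u)=s+1.\tag{9}$$
The simplex $\Delta=\operatorname{conv}\{v_1,\dots,v_{n+1}\}$ has $0$ in its interior. Denote its proper faces by $\Delta_J=\operatorname{conv}\{v_i:i\in J\}$.

**Step 1.** *For $u\in\Delta_J$ and $j\in J$,*
$$m(u)\le|J|,\qquad m(u)-f_u(x_j)\le|J|-1.\tag{10}$$

Write $u=\sum_Jc_iv_i$ as a convex combination, and let $g=\sum_Jc_ig_i$. Then $\min_Kg\ge0$ and $\max_Kg\ge\max c_i$. Therefore, on $K$,
$$f_u=\frac{g-\min_Kg}{\max_Kg-\min_Kg}\le\frac g{\max_Kg}\le\sum_{i\in J}g_i .$$
Evaluating at $0$ gives the first inequality. For the second, evaluate at $-x_j/s\in K$. We have $sf_u(-x_j/s)=m(u)-f_u(x_j)$. Also $sg_i(-x_j/s)=1-g_i(x_j)$, which is at most $1$ and vanishes for $i=j$.

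**Step 2.** *If $1\le|J|\le q+1$, there is a homotopy $\eta^J_r:\Delta_J\to\mathbb R^n\setminus\{0\}$, $0\le r\le1$, which starts at the inclusion, fixes the relative boundary of $\Delta_J$, and satisfies*
$$m\circ\eta^J_r\le|J|-1+\nu,\qquad m\circ\eta^J_1<\mu.\tag{11}$$

If $|J|\le q$, the constant homotopy works by (10). So let $|J|=q+1$ and fix $j\in J$. For $0\le\lambda\le\nu$ put
$$m_\lambda(u)=m(u)-\lambda f_u(x_j)=\frac{(s+1-\lambda)h(u)+\lambda\langle u,x_j\rangle}{W(u)}.$$
By (10), $m_\nu\le q$ on $\Delta_J$. Let $F(u)=\{y\in K:\langle u,y\rangle=h(u)\}$ and
$$\mathcal G_\lambda(u)=(s+1-\lambda-m_\lambda(u))\,F(u)+m_\lambda(u)\,F(-u)+\lambda x_j .$$
Direct substitution shows $\mathcal G_\lambda(u)\subset u^\perp$. The map $u\mapsto\mathcal G_\lambda(u)$ has compact graph over $S^{n-1}$.

The directional derivative of $h$ at $u$ in direction $z$ is $\max_{y\in F(u)}\langle z,y\rangle$. Hence, along a smooth curve, the right derivative of $m_\lambda$ is
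$$\langle\dot u,\xi\rangle/W(u)\quad\text{for some }\xi\in\mathcal G_\lambda(u).\tag{12}$$
Say that a vector $z$ *lowers $m_\lambda$ at $u$* if $\langle z,\xi\rangle<-1$ for all $\xi\in\mathcal G_\lambda(u)$. This is an open condition on $u$.

Consider the compact set
$$Z=\{u\in S^{n-1}:m(u)\ge\mu,\ m_\nu(u)\le q\}.$$
For $u\in Z$, the coefficients of $F(u)$ and $F(-u)$ in $\mathcal G_\lambda(u)$ are positive. Indeed, they are affine in $\lambda$ and positive at $\lambda=0$. At $\lambda=\nu$ they are at least $2\mu-\nu-q>0$ and $\mu-\nu>0$.

*(i) If $u\in Z$ and $m(u)>\mu$, some vector lowers $m_\nu$ at $u$.*

We have $h(v_j)=1$ and $\langle v_j,x_j\rangle=-s$. So every $\xi\in\mathcal G_\nu(u)$ satisfies
$$\langle v_j,\xi\rangle\le s+1-\nu-\nu s=(s+1)(1-\nu)<0.$$
A large multiple of $v_j$ works.

*(ii) If $u\in Z$ and $m(u)=\mu$, some vector lowers both $m=m_0$ and $m_\nu$ at $u$.*

By the positivity of the coefficients and the convexity of $F(\pm u)$,
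$$\operatorname{conv}(\mathcal G_0(u)\cup\mathcal G_\nu(u))=\bigcup_{0\le\lambda\le\nu}\mathcal G_\lambda(u).$$
By separation, it suffices to show that this compact set misses $0$. Suppose $0\in\mathcal G_\lambda(u)$, and put $\theta=f_u(x_j)$. From $m_\nu(u)\le q$ we get $\theta\ge(\mu-q)/\nu$. There are $y\in F(u)$ and $y'\in F(-u)$ with
$$(\mu-\lambda(1-\theta))\,y+(\mu-\lambda\theta)\,y'+\lambda x_j=0 .$$
Consequently both points
$$p=\frac{(\mu-\lambda(1-\theta))y+\lambda(1-\theta)x_j}\mu,\qquad-p=\frac{(\mu-\lambda\theta)y'+\lambda\theta x_j}\mu$$
lie in $K$. Now $f_u(0)=\frac12$ and $f_u(p)=\lambda\theta(1-\theta)/\mu$. By (1),
$$\alpha(K)\ge f_u(-p)-f_u(p)=1-\frac{4\lambda\theta(1-\theta)}{s+1},$$
contradicting (8). This proves (ii).

By (i) and (ii), we can cover $Z$ by finitely many open sets $U_l\subset S^{n-1}\cap\{m>q\}$ and choose vectors $z_l$ with two properties:

- $z_l$ lowers $m_\nu$ throughout $U_l$;
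- either $U_l\subset\{m>\mu\}$, or $z_l$ also lowers $m$ throughout $U_l$.

Choose smooth $\chi_l\ge0$ supported in $U_l$, with $\sum\chi_l\ge1$ on $Z$. Consider the flow on $S^{n-1}$ of the smooth field
$$\sum_l\chi_l(u)\big(z_l-\langle z_l,u\rangle u\big).$$
It fixes $\{m\le q\}$ pointwise. By (12), $m_\nu$ is nonincreasing along the flow, and on $Z$ it decreases at rate at least $1/\max_{S^{n-1}}W$. Also $m$ is nonincreasing in $\{m<\mu\}$, so that set is forward invariant.

A trajectory starting in $\{m_\nu\le q\}$ stays there, and hence satisfies $m\le q+\nu$. It lies in $Z$ until it enters $\{m<\mu\}$. Since $m_\nu>0$ on $Z$, it enters within a uniformly bounded time. Extending the flow homogeneously to $\mathbb R^n\setminus\{0\}$ and rescaling time gives (11). The relative boundary of $\Delta_J$ is fixed because $m\le q$ there, by (10).

**Step 3.** Partition $\{1,\dots,n+1\}$ into sets $H$ and $L$ with $|H|=q+1$ and $|L|=n-q\le q+1$. The simplex $\Delta$ is the join of $\Delta_H$ and $\Delta_L$. So
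$$\Gamma_r\big((1-\lambda)u+\lambda u'\big)=(1-\lambda)\eta^H_r(u)+\lambda\eta^L_r(u')\qquad(u\in\Delta_H,\ u'\in\Delta_L,\ 0\le\lambda\le1)$$
defines a homotopy of maps $\Delta\to\mathbb R^n$, with $\Gamma_0$ the inclusion. At a zero of $\Gamma_r$ we must have $0<\lambda<1$ and, by (9),
$$m(\eta^H_r(u))+m(\eta^L_r(u'))=s+1.\tag{13}$$
By (11), this is impossible for $r=1$. So $\Gamma_1$ has no zero.

At a point of $\partial\Delta$ with $0<\lambda<1$, one of $u,u'$ lies in the relative boundary of its face. By (10) and (11), the left side of (13) is then at most
$$|H|+|L|-2+\nu=n-1+\nu<n+t=s+1 .$$
So no $\Gamma_r$ vanishes on $\partial\Delta$. The inclusion $\partial\Delta\to\mathbb R^n\setminus\{0\}$ is therefore null-homotopic. This is impossible, since $0$ is interior to $\Delta$. ∎

## 5. Proofs of Theorems 1 and 2

### The range $s\le n-1$

For completeness we recall why $\alpha\ge2/(s+1)$, a result of [2]. Choose $u$ with $h(u)=h(-u)=1$, and take $y\in F(u)$, $y'\in F(-u)$. Then $p=(y-y')/(s+1)$ lies in $K\cap(-K)$, and $\langle u,p\rangle=2/(s+1)$.

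Now let $\mathbf 1=(1,\dots,1)\in\mathbb R^n$ and
$$K_0=\operatorname{conv}\{e_i,\,-e_i/s:1\le i\le n\},\qquad v_i=\frac s{n-1}(\mathbf 1-ne_i).$$
Clearly $-K_0\subset sK_0$ and $\sum v_i=0$. Since $s\le n-1$, we have $h_{K_0}(v_i)=1$ and $h_{K_0}(-v_i)=s$. So $v_1,\dots,v_n$ is a frame, and $K_0\in\mathcal M_n(s)$.

The set $\operatorname{conv}(K_0\cup -K_0)$ is the $\ell_1$ unit ball. The gauge of $K_0$ satisfies $\|x\|_{K_0}+\|-x\|_{K_0}=(s+1)\|x\|_1$. Hence $\alpha(K_0)\le2/(s+1)$.

Let $P$ be the orthogonal projection onto $\mathbf 1^\perp$. The cylinder $K_1=PK_0+[-\mathbf 1,\mathbf 1]$ satisfies $-K_1\subset sK_1$ and has the same frame. Taking $p=\mathbf 1$ and $f(x)=\frac12+\frac{\langle\mathbf 1,x\rangle}{2n}$ in (1) gives $\alpha(K_1)=1$. Lemma 4 proves Theorem 1(a).

### The range $s>n-1$

All frames have size $n+1$, so $\mathcal A_n(s)$ is an interval by Lemma 4. In view of Propositions 5 and 6, only three examples remain to be given. All have the form $Q_\omega$.

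A vertex $p$ of $Q_\omega\cap(-Q_\omega)$ corresponds to a vertex $\pi$ of $\{|\pi_i|\le\omega_i,\ \sum\pi_i=0\}$. So there is a partition $H\cup L\cup\{j\}$ of the indices such that $\pi_i=\omega_i$ on $H$, $\pi_i=-\omega_i$ on $L$, and $\pi_j=c\omega_j$ with $|c|\le1$. Writing $\omega(H)=\sum_H\omega_i$, we have
$$\omega(H)-\omega(L)=-c\omega_j.\tag{14}$$
Suppose $\omega(H),\omega(L)\ge1$. Then $z_H=\sum_H\omega_ie_i/\omega(H)$ and the analogous point $z_L$ lie in $Q_\omega$. Moreover
$$\pi=(1-c)\,\omega(H)(z_H-o)-(1+c)\,\omega(L)(z_L-o),$$
because the two sides differ by a multiple of $\omega$ and both have coordinate sum zero. The gauge of $p$ with respect to $\operatorname{conv}(Q_\omega\cup -Q_\omega)$ is therefore at most
$$\frac{(1-c)\omega(H)+(1+c)\omega(L)}{s+1}=1-\frac{(1-c^2)\,\omega_j}{s+1}.\tag{15}$$

*Example A: $n\ge4$ even, equal weights.* By (14), $c=|L|-|H|$, which is even, so $c=0$. Then $\omega(H)=\omega(L)=\frac n2\cdot\frac{s+1}{n+1}\ge1$, and (15) gives $\alpha(Q_\omega)\le n/(n+1)$.

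*Example B: $n\ge3$ odd, $\omega=(t,1,\dots,1)$.* We claim $\alpha(Q_\omega)\le(s+t^2)/(s+1)$. This is trivial for $t=1$, so let $t<1$. If $j=1$, the left side of (14) is an odd integer, which is impossible. Thus $\omega_j=1$, and the left side is $\pm t$ plus an even integer. It follows that $|c|=t$ and that each of $H,L$ contains $(n-1)/2\ge1$ indices of weight $1$. Now (15) proves the claim.

*Example C: $n$ odd, equal weights, any $s\in[1,n]$.* Let $H$ consist of half the indices. Put $f(y)=\sum_Hy_i$, and let $\pi_i=\omega_i$ on $H$ and $\pi_i=-\omega_i$ elsewhere. Then $f(\omega)=f(\pi)=(s+1)/2$, so $\alpha(Q_\omega)=1$.

This proves Theorem 1(b) and (c).

The inequality $n-1+1/t\ge s+1$ is equivalent to $t^2+t\le1$, that is, to $s\le n-2+\varphi$. This gives $\gamma(n)$. For $s>n-1$ we have $\alpha>(n-1)/n\ge2/n$, so by (a) the least value of $\alpha$ is $2/n$.

Finally, $\alpha\le\tau\le1$, so $T_n(s)=1$ whenever $1\in\mathcal A_n(s)$. Proposition 5 covers the remaining cases of Theorem 2. ∎

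## 6. Proof of Theorem 3

### (a) Pseudo-complete bodies

We use the characterization from [4]; see also [3, Proposition 5.1]. A body $K$ of asymmetry $s$ is pseudo-complete with respect to $C$ if and only if, after translating $K$ and rescaling $C$,
$$K\in\mathcal M_n(s)\qquad\text{and}\qquad\frac{K-K}{s+1}\subset C\subset K\cap(-K).$$
In this normalization $D=s+1$.

We now argue as in [3]. Since $w=\max\{\rho:\rho C\subset K-K\}$, we have $w\ge2/\tau(K)$, so $D/w\le\frac{s+1}2\tau(K)$. Conversely, every $K\in\mathcal M_n(s)$ is pseudo-complete with respect to
$$C_\lambda=(1-\lambda)\frac{K-K}{s+1}+\lambda\,(K\cap(-K)),\qquad0\le\lambda\le1.$$
Along this family $D/w$ moves continuously from $1$ to $\frac{s+1}2\tau(K)$. Theorem 2 now gives (a).

For even $n$, (3) gives $n+\psi(t)\le n-1+\varphi$. So the largest ratio is $(n-1+\varphi)/2$, attained at $s=n-2+\varphi$.

### (b) Complete bodies: the upper bound

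The bound $(s+1)/2$ follows from (a). To prove $D/w\le\lceil n/2\rceil$, normalize $D=1$. For an affine function $f$, let $\|f\|$ be the dual norm of its linear part. Then $1/w$ is the maximum of $\|g\|$ over admissible $g$.

Let $\mathcal F$ be the compact set of affine $f$ with $f(K)=[0,1]$ and $\|f\|=1$. By completeness, every $x\in\partial K$ has distance $1$ from some $y\in K$. A norming functional for $y-x$ yields $f\in\mathcal F$ with $f(x)=0$. All members of $\mathcal F$ are positive in the interior of $K$, so
$$K=\{x:f(x)\ge0\text{ for all }f\in\mathcal F\}.$$
This is a form of the slab description of complete sets; compare [8].

The convex cone generated by $\mathcal F$ is closed, because $\mathcal F$ is compact and its members are positive at a fixed interior point. It contains the constant $1=f+(1-f)$. By Farkas' lemma, it contains every affine function that is nonnegative on $K$.

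An admissible $g$ therefore has finite representations $g=\sum c_if_i$ and $1-g=\sum c_j'f_j'$, with $f_i,f_j'\in\mathcal F$ and nonnegative coefficients. Fix these functions and consider
$$\Pi=\Big\{(c,c')\ge0:\ \sum c_if_i+\sum c'_jf'_j\equiv1\Big\}.$$
Each of the functions is nonnegative on $K$ and attains $1$ there. So all coordinates are at most $1$ on $\Pi$, and $\Pi$ is a polytope. It is defined by $n+1$ linear equations in nonnegative variables, so each vertex has at most $n+1$ nonzero coordinates.

On $\Pi$ the convex function $\|\sum c_if_i\|=\|\sum c'_jf'_j\|$ attains its maximum at a vertex. There one of the two sums has at most $\lfloor(n+1)/2\rfloor=\lceil n/2\rceil$ nonzero terms, each of norm at most $1$. Hence $\|g\|\le\lceil n/2\rceil$.

### (b) Complete bodies: attainment

Suppose $K\in\mathcal M_n(s)$ is an intersection of slabs $\{-s\le\langle v,x\rangle\le1\}$, each touching $K$ on both sides. Then $K$ is complete with respect to every $C_\lambda$. Indeed $h_{C_\lambda}(v)\le1$, so a point outside one of the slabs has distance greater than $s+1$ from some point of $K$.

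It thus suffices to find such a body with $\frac{s+1}2\tau(K)\ge\min\{\frac{s+1}2,\lceil\frac n2\rceil\}$. Every $Q_\omega$ is an intersection of such slabs.

- For odd $n$, Example C has $\tau=1$.
- For even $n$ and $s\le n-1$, take the product of the $(n-1)$-dimensional Example C with $[-s,1]$. It inherits a frame from the first factor, and again $\tau=1$.
- For $n=2k$ and $s>n-1$, take $Q_\omega$ with $\omega=(t,1,\dots,1)$. Split $\{2,\dots,n+1\}$ into halves $H$ and $L$. Put $f(y)=\sum_Hy_i$, and let $\pi$ be $1$ on $H$, $-1$ on $L$ and $0$ in the first coordinate. By (1) and (2), $\frac{s+1}2\tau(Q_\omega)\ge f(\pi)=n/2$. ∎
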